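# Gauge invariant grid discretization of the Schrödinger equation with an error independent of the fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a gauge invariant lattice Hamiltonian, with at most one amplitude per grid point, for a charged particle in an arbitrary static electromagnetic field. Below an energy of order $a^{-2}$, where $a$ is the grid spacing, it is exactly unitarily equivalent to the continuum Hamiltonian. Its hopping amplitudes decay almost exponentially. A version of range $La$, computed from the fields within a distance of order $La$, has spectral error at most $Ca^{-2}e^{-cL/\ln L}$. The constants do not depend on the vector potential, the nonnegative scalar potential or the domain. Neither smoothness nor a small flux per plaquette is required. Among translation invariant schemes the decay obtained is optimal, and the error exponent is optimal up to the logarithm. Landau levels and a parabolic quantum dot serve as examples.

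## I. Introduction

The spectrum of an electron confined in a nanostructure and subject to a magnetic field is usually computed on a grid, and the result should not depend on the gauge. Governale and Ungarelli [1] achieved this with Wilson's link variables [2]. Their nearest-neighbor Hamiltonian is accurate when the wave function is smooth on the scale of the grid and the flux per plaquette is small.

Later work has raised the order of accuracy. Halvorsen and Kvaal [3] made general difference and pseudospectral schemes gauge invariant. Christiansen and Halvorsen proved convergence on simplicial meshes, with a consistency error of order $a$ for smooth fields and $a^{1/2}$ for fields of finite energy [4], and then reached second order [5]. Aghili [6] obtained arbitrary order for sufficiently smooth potentials, with gauge invariance holding asymptotically. Multiscale methods [7] treat rough coefficients at a fixed algebraic order. The error bounds in Refs. [4–7] depend on the coefficients of the equation.

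Exact lattice representations are known in special cases. The Kapit–Mueller model reproduces the lowest Landau level [8]. For periodic systems without a magnetic field, Cornean, Gontier, Levitt and Monaco [9] represent metallic bands exactly by rapidly decaying Wannier functions, and show that exponential decay is impossible in general. Cornean, Helffer and Purice [10] control the Peierls substitution for isolated Bloch families in weak smooth fields.

Here we remove the discretization error below a cutoff energy, and make it almost exponentially small at finite range, uniformly over all fields. We assume no periodicity, spectral gap, smoothness or bound on the field strength. To our knowledge no earlier discretization has this property.

The goal is related to the perfect actions of lattice field theory [11], and several tools are borrowed. Averaging against the Neumann ground state of a cell comes from ground-state projection multigrid [12]. Reconstructing band-limited functions from local averages comes from sampling theory [13,14]. We also use Löwdin orthogonalization [15], Ingham's cutoff functions [16], the wave equation method of Ref. [17] and Combes–Thomas weights [18].

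Section II gives the construction, proves the error bounds and compares them with what any tight-binding Hamiltonian can achieve. Section III treats two solvable cases, and Sec. IV summarizes the results and their limits.

## II. Gauge invariant lattice Hamiltonian

We set $\hbar^2/2m=1$, absorb the charge into $\vec A$ and neglect spin. The continuum Hamiltonian is

$$H_{\rm CONT}=(-i\vec\nabla-\vec A)^2+V \tag{1}$$

on an arbitrary open set $\Omega\subset\mathbb R^d$, with Dirichlet conditions. We assume only that $\vec A\in L^2_{\rm loc}(\Omega)$ is real and that $0\le V\in L^1_{\rm loc}(\Omega)$. Aharonov–Bohm fluxes are included by removing the flux lines from $\Omega$. The operator is defined by closing the form

$$q[u]=\int\Big(|(\vec\nabla-i\vec A)u|^2+V|u|^2\Big)$$

on the space $\mathcal C$ of bounded $H^1$ functions with compact support in $\Omega$.

For real $\Lambda\in H^1_{\rm loc}(\Omega)$, multiplication by $U=e^{i\Lambda}$ preserves $\mathcal C$. Hence $\vec A\to\vec A+\vec\nabla\Lambda$ sends $H_{\rm CONT}$ to $UH_{\rm CONT}U^\dagger$. Following Ref. [1], we require of the lattice Hamiltonian that

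$$H_{\rm LATT}(x,y)\to G(x)\,H_{\rm LATT}(x,y)\,G^\dagger(y),\qquad |G(x)|=1. \tag{2}$$

### Cell states

For $x\in a\mathbb Z^d$ let $\square_x$ be the cube of side $a$ centered at $x$, and $1_x$ its indicator function. Restrict the functions in $\mathcal C$ and the integral defining $q$ to $\square_x$. The closure of this form defines a cell Hamiltonian, with Neumann conditions on the faces. Let $\mu_1(x)\le\mu_2(x)$ be its first two min–max values.

**Lemma.** *For all $\vec A$, $V$ and $\Omega$,*

$$\mu_2(x)\ge\frac{\kappa_d}{a^2},\qquad \kappa_d=\sup_{t>0}\frac{\ln2-d\ln\theta(t)}{t}>0,\qquad \theta(t)=\sum_{n\ge0}e^{-\pi^2n^2t}. \tag{3}$$

*The value $t=1/4$ gives $\kappa_2>2.1$ and $\kappa_3>1.7$. If $\vec A$ is smooth on $\mathbb R^d$ and the field strength is at most $B$, then also*

$$\sqrt{\mu_2(x)}\ge\frac\pi a-\frac{\sqrt d}{4}\,aB. \tag{4}$$

*Proof.* We may drop $V$, and for Eq. (3) we may set $a=1$. Suppose first that $\vec A$ is smooth on the closed cube. Let $N_A$ be the magnetic Neumann Laplacian on the whole cube, with second eigenvalue $\lambda_2$. The diamagnetic inequality $|e^{-tN_A}u|\le e^{-tN_0}|u|$ [19] bounds one heat kernel by the other. Comparing Hilbert–Schmidt norms at time $t/2$ gives

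$$2e^{-t\lambda_2}\le{\rm Tr}\,e^{-tN_A}\le{\rm Tr}\,e^{-tN_0}=\theta(t)^d .$$

So on every two-dimensional space of restrictions from $\mathcal C$, the largest Rayleigh quotient is at least $\kappa_d$. The functions in such a space are bounded and vanish outside a compact set $K\subset\Omega$. The largest quotient is therefore continuous in $\vec A\in L^2(K)$, and Eq. (3) follows for all $\vec A$.

For Eq. (4), use the radial gauge about $x$, in which $|\vec A|\le B|\vec r-x|/2\le\sqrt d\,aB/4$ on the cube. Every two-dimensional space contains a nonzero $u$ of zero mean, and then $\|\vec\nabla u\|\ge(\pi/a)\|u\|$. The triangle inequality gives Eq. (4). ∎

Fix energies

$$0<E_c<E_*\le\inf_x\mu_2(x).$$

The choice $E_*=\kappa_d/a^2$ is always allowed. As sites we keep the set $\Gamma$ of grid points with $\mu_1(x)<E_*$. At a site, $\mu_1(x)$ is a simple eigenvalue. We call its normalized eigenfunction $\phi_x$ and extend it by zero.

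Define $Q:L^2(\Omega)\to\ell^2(\Gamma)$ by $(Qu)(x)=\langle\phi_x,u\rangle$. Then $QQ^\dagger=1$, and $\bar P=1-Q^\dagger Q$ is an orthogonal projection. On each cell, whether a site or not, the energy is at least $E_*\|1_x\bar Pu\|^2$. Summing over the cells gives

$$E_*\|\bar Pu\|^2\le q[u]. \tag{5}$$

### The Hamiltonian

Put $k_c=\sqrt{E_c}$, $\delta=(\sqrt{E_*}-k_c)/4$ and $k_1=k_c+2\delta$. Let $\eta$ be an even probability density supported in $[-\delta,\delta]$, to be chosen below. Define

$$\chi=1_{[-k_c-\delta,\,k_c+\delta]}*\eta,\qquad F=(k_1^2-s^2)_+*\eta,\qquad M=k_1^2-\int s^2\eta(s)\,ds .$$

Then $0\le\chi\le1$, with $\chi(s)=1$ for $|s|\le k_c$ and $\chi(s)=0$ for $|s|\ge k_1$. The function $f=M-F$ equals $s^2$ for $|s|\le k_c+\delta$ and is nondecreasing for $s\ge\delta$. In particular $f(s)>E_c$ for $s>k_c$.

Let $X=\chi(\sqrt{H_{\rm CONT}})$ and $T=F(\sqrt{H_{\rm CONT}})$. Equation (5) gives

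$$\|\bar PX\|\le\gamma:=k_1/\sqrt{E_*}<1. \tag{6}$$

We can therefore define

$$R=(1-\bar PX)^{-1}Q^\dagger,\qquad S=R^\dagger R,\qquad W=RS^{-1/2},\qquad H_{\rm LATT}=M-W^\dagger TW. \tag{7}$$

Indeed $R=Q^\dagger+\bar PXR$ gives $QR=1$, so $S\ge1$. Thus $W$ is an isometry, and its columns $w_x$ are orthonormal orbitals labeled by the sites.

Equation (7) involves the whole system, but its entries can be computed locally. Let $D$ be a bounded open box made of cells, and let $H_D$ be the Dirichlet operator (1) on $\Omega\cap D$. Keep the same $\phi_x$, but replace $X$ and $T$ by $\chi(\sqrt{H_D})$ and $F(\sqrt{H_D})$, extended by zero. We mark the resulting operators with a superscript $D$. Equations (5) and (6) still hold, and the cells outside $D$ decouple.

By Eq. (5), $H_D$ has no more levels below $E_*$ than there are sites in $D$. Call these levels $e_j$ and their orthonormal eigenfunctions $u_j$. Let $O(x,j)=\langle\phi_x,u_j\rangle$ and $K=1-O^\dagger O$, and let $\hat X$, $\hat T$ be the diagonal matrices with entries $\chi(\sqrt{e_j})$, $F(\sqrt{e_j})$. Projecting $R^D=Q^\dagger+\bar PX^DR^D$ on the $u_j$ gives, on the sites in $D$, the finite matrix formulas

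$$\begin{gathered}Z=(1-K\hat X)^{-1}O^\dagger,\qquad S^D=1+Z^\dagger\hat XK\hat XZ,\\ H^D_{\rm LATT}=M-(S^D)^{-1/2}Z^\dagger\hat TZ\,(S^D)^{-1/2}.\end{gathered} \tag{8}$$

For an integer $L\ge2$, let $D_{xy}$ be the smallest box containing all cells whose centers are within sup-distance $La$ of $x$ or of $y$. The finite-range Hamiltonian is

$$H^{(L)}(x,y)=\begin{cases}H^{D_{xy}}_{\rm LATT}(x,y),&|x-y|\le La,\\ 0,&\text{otherwise.}\end{cases} \tag{9}$$

It is Hermitian because $D_{xy}=D_{yx}$. Each entry depends only on the data in a closed box of side at most $(3L+1)a$. Let $W^{(L)}$ be the operator with the compactly supported columns $w_x^{D_{xx}}$.

Below, a *weight* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The positive constants $C$ and $c$ depend only on $d$, $a^2E_c$ and $a^2E_*$.

**Theorem.**

*(a) $H_{\rm LATT}$ and $H^{(L)}$ transform according to Eq. (2).*

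*(b) $W$ maps the spectral subspace of $H_{\rm LATT}$ for $[0,E_c]$ unitarily onto that of $H_{\rm CONT}$. On this subspace $H_{\rm CONT}W=WH_{\rm LATT}$.*

*(c) Let $\omega$ be a weight with*

$$\int_1^\infty\frac{\omega(r)}{r^2}\,dr<\infty. \tag{10}$$

*Then $\eta$ can be chosen, independently of $\vec A$, $V$ and $\Omega$, so that for every site $y$*

$$\sum_{x}e^{\omega(|x-y|/a)}\Big(a^2|H_{\rm LATT}(x,y)|+\|1_xw_y\|\Big)\le C_\omega ,$$

*where $C_\omega$ depends only on $\omega$, $d$, $a^2E_c$ and $a^2E_*$.*

*(d) For each $L\ge2$, $\eta$ can be chosen, independently of $\vec A$, $V$ and $\Omega$, so that*

$$\|H^{(L)}-H_{\rm LATT}\|+a^{-2}\|W^{(L)}-W\|\le\varepsilon_L:=\frac{C}{a^2}\exp\Big(-\frac{cL}{\ln L}\Big). \tag{11}$$

For instance, part (c) gives hopping amplitudes that decay like $\exp(-r/\ln^2r)$.

### Gauge invariance and exactness

Under a gauge transformation the $\mu_j(x)$, and hence $\Gamma$, are unchanged. Since $\mu_1(x)$ is simple, $\phi_x\to G^\dagger(x)U\phi_x$ for some phase $G(x)$. Therefore

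$$Q^\dagger\to UQ^\dagger G^\dagger,\qquad R\to URG^\dagger,\qquad S\to GSG^\dagger,\qquad W\to UWG^\dagger .$$

The same holds for every box, with the same $G$. This proves (a). When $\phi_x$ and $\Lambda$ are continuous and the phase can be fixed by $\phi_x(x)>0$, one has $G(x)=e^{i\Lambda(x)}$, as in Ref. [1].

Let $\mathcal L$ be the spectral subspace of $H_{\rm CONT}$ for $[0,E_c]$, and let $\Psi\in\mathcal L$. Then $X\Psi=\Psi$, so $(1-\bar PX)\Psi=Q^\dagger Q\Psi$. Hence $\Psi=RQ\Psi$ lies in the range of $W$. Since $H_{\rm LATT}=W^\dagger f(\sqrt{H_{\rm CONT}})W$, it follows that

$$H_{\rm LATT}W^\dagger\Psi=W^\dagger H_{\rm CONT}\Psi .$$

Thus $W^\dagger\mathcal L$ is invariant, and on it $H_{\rm LATT}$ is equivalent to $H_{\rm CONT}|_{\mathcal L}$. If $\psi\neq0$ is orthogonal to $W^\dagger\mathcal L$, then $W\psi\perp\mathcal L$, and so $\langle\psi,H_{\rm LATT}\psi\rangle>E_c\|\psi\|^2$. The complement therefore contributes nothing to the spectral subspace for $[0,E_c]$. This proves (b).

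### Locality

We rescale to $a=1$. We first treat weights satisfying

$$\omega(r)\le c_0r,\qquad\int_1^\infty\frac{\omega(r)}{r^2}\,dr\le c_0. \tag{12}$$

Here $c_0\le\min\{1/2,\delta/2e\}$ will be fixed in Step 3. The constants $C$ in Steps 1–4 do not depend on $c_0$ or $\omega$.

**Step 1: choice of $\eta$.** Let $t_j$ be the least solution of $\omega(t_j)=j$, for those integers $j\ge1$ for which one exists. Then

$$\sum_j\frac1{t_j}=\int_0^\infty\frac{\lfloor\omega(t)\rfloor}{t^2}\,dt\le c_0 .$$

Fix a smooth even probability density $\eta_0$ supported in $[-\delta/2,\delta/2]$. Let $\eta$ be its convolution with all the uniform distributions on $[-e/t_j,e/t_j]$. The support of $\eta$ lies in $[-\delta,\delta]$.

Each of the $\lfloor\omega(|t|)\rfloor$ factors with $t_j\le|t|$ has Fourier transform at most $1/e$ in modulus at $t$. Hence

$$|\hat\eta(t)|\le C(1+|t|)^{-d-3}e^{-\omega(|t|)} . \tag{13}$$

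The transforms $\hat\chi$ and $\hat F$ obey the same bound.

**Step 2: propagation.** Let $H$ stand for $H_{\rm CONT}$ or $H_D$. For real bounded Lipschitz $\xi$,

$${\rm Re}\,q(e^\xi u,e^{-\xi}u)=q[u]-\|u\vec\nabla\xi\|^2\ge-\|\vec\nabla\xi\|_\infty^2\|u\|^2 .$$

Hence $\|e^\xi e^{-tH}e^{-\xi}\|\le e^{t\|\vec\nabla\xi\|_\infty^2}$. Taking $\xi$ proportional to a truncated distance function and optimizing, we obtain

$$|\langle u,e^{-tH}v\rangle|\le e^{-r^2/4t}\|u\|\|v\|$$

whenever the supports of $u$ and $v$ are at distance $r$. For a nonnegative self-adjoint operator, this bound is equivalent to the statement that $\cos(t\sqrt H)$ enlarges supports by at most $|t|$ [20].

Now let $u\in\mathcal C$ be supported at distance greater than $|t|$ from the complement of $D$. For $|s|\le|t|$, the wave $\cos(s\sqrt{H_{\rm CONT}})u$ is supported in a fixed compact subset of $D$. Multiplication by a cutoff shows that it belongs to the form domain of $H_D$, and it solves the weak wave equation for $H_D$. By uniqueness,

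$$\cos(t\sqrt{H_{\rm CONT}})u=\cos(t\sqrt{H_D})u .$$

By density this extends to $L^2$ functions in any cell at that distance.

We have $X=(2\pi)^{-1}\int\hat\chi(t)\cos(t\sqrt{H_{\rm CONT}})\,dt$, and similarly for $T$, $X^D$ and $T^D$. In a block between the cells $x$ and $y$, only times $|t|\ge|x-y|-\sqrt d$ contribute. In the difference between the full and the boxed operator one also needs $|t|\ge\sigma(x)-\sqrt d$, where $\sigma(x)={\rm dist}(x,\mathbb R^d\setminus D)$. Weights are subadditive, so Eq. (13) gives, for $Y=X$ or $T$,

$$\|1_xY1_y\|+\|1_xY^D1_y\|\le C(1+|x-y|)^{-d-2}e^{-\omega(|x-y|)}, \tag{14}$$

$$\|1_x(Y-Y^D)1_y\|\le C(1+|x-y|)^{-d-2}e^{-\omega(\sigma(x))}. \tag{15}$$

**Step 3: weighted bounds.** Let $\rho$ be a bounded real function on $\mathbb Z^d$ with $|\rho(x)-\rho(y)|\le\omega(|x-y|)$. It acts by multiplication on $\ell^2(\Gamma)$ and, as a function constant on cells, on $L^2(\Omega)$. Write $Y_\rho=e^\rho Ye^{-\rho}$. Then $Q_\rho=Q$, $(Q^\dagger)_\rho=Q^\dagger$ and $\bar P_\rho=\bar P$.

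We use the block Schur test $\|Y\|\le\sum_z\sup_x\|1_xY1_{x+z}\|$ and the inequality $e^\omega-1\le\omega e^\omega$. Equations (12) and (14) give

$$\|X_\rho-X\|+\|T_\rho-T\|\le C\sum_z(1+|z|)^{-d-2}\,\omega(|z|)\le Cc_0 .$$

For small $c_0$, both $\bar PX_\rho$ and $X_\rho\bar P$ have norm at most $(1+\gamma)/2$. The operators $(1-\bar PX_\rho)^{-1}$ and $(1-X_\rho\bar P)^{-1}$ are then bounded by $C$, and they differ from their values at $\rho=0$ by at most $Cc_0$. Hence $\|S_\rho-S\|\le Cc_0$.

We fix $c_0$ so that this is at most $1/2$. Since $S\ge1$, we get $\|(S_\rho+s^2)^{-1}\|\le(s^2+1/2)^{-1}$. The formula

$$S^{-1/2}=\frac2\pi\int_0^\infty(S+s^2)^{-1}ds \tag{16}$$

then gives $\|(S^{-1/2})_\rho\|\le\sqrt2$. So $W_\rho$, $(W^\dagger)_\rho$ and $(H_{\rm LATT})_\rho$ have norm at most $C$. All these bounds also hold with the superscript $D$.

Choosing $\rho(z)=\min\{\omega(|z-y|),\omega(|x-y|)\}$, we conclude that

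$$|H_{\rm LATT}(x,y)|+\|1_xw_y\|\le Ce^{-\omega(|x-y|)}. \tag{17}$$

**Step 4: dependence on distant fields.** Now take $\rho(x)=\omega(\sigma(x))$, which is allowed in Step 3. Equation (15) gives $\|e^\rho(Y-Y^D)\|\le C$ for $Y=X,T$. This bound passes to products and inverses through the identities

$$e^\rho(Y_1Y_2-Y_1^DY_2^D)=(Y_1)_\rho\,e^\rho(Y_2-Y_2^D)+e^\rho(Y_1-Y_1^D)Y_2^D,$$

$$e^\rho\big(Y^{-1}-(Y^D)^{-1}\big)=-(Y^{-1})_\rho\,e^\rho(Y-Y^D)\,(Y^D)^{-1}.$$

Together with Step 3, these give the bound for $R$, $R^\dagger=Q(1-X\bar P)^{-1}$ and $S$. For $(S+s^2)^{-1}$ they give it with an extra factor $(s^2+1/2)^{-2}$, which is integrable in Eq. (16). It therefore holds for $S^{-1/2}$, $W$, $W^\dagger$ and $H_{\rm LATT}$. Taking the row $x$ of $H_{\rm LATT}$ and of $W^\dagger$, we obtain

$$|H_{\rm LATT}(x,y)-H^D_{\rm LATT}(x,y)|+\|w_x-w_x^D\|\le Ce^{-\omega(\sigma(x))}. \tag{18}$$

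**Proof of (c).** Let $\omega$ satisfy Eq. (10), and put $\tilde\omega(r)=\omega(r)+(d+1)\ln(1+r)$. By dominated convergence, the weight $\min\{\beta r,\tilde\omega(r)\}$ satisfies Eq. (12) for small $\beta>0$. It differs from $\tilde\omega$ by a bounded function, because $\tilde\omega(r)/r\to0$. Equation (17) for this weight gives (c).

**Proof of (d).** Take

$$\omega(r)=\beta\min\{r,\sqrt{Lr}\},\qquad\beta=\frac{c_0}{2+\ln L}.$$

This weight satisfies Eq. (12). For the box $D_{xy}$ we have $\sigma(x)\ge L$. Apply Eq. (18) to the entries that are kept and Eq. (17) to those that are dropped. The Schur test bounds both norms in Eq. (11) by

$$C\Big(L^de^{-\beta L}+\sum_{|z|>L}e^{-\beta\sqrt{L|z|}}\Big).$$

For $\beta L\ge1$ this is at most $CL^de^{-\beta L}$, and the power of $L$ is absorbed by lowering $c$. The finitely many $L$ with $\beta L<1$ are covered by raising $C$. ∎

### Errors in energies and wave functions

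Let $E_n$ and $E_n^{(L)}$ be the min–max values of $H_{\rm CONT}$ and $H^{(L)}$, set to $+\infty$ when $n$ exceeds the dimension. Parts (b) and (d) give, for every $n$,

$$\big|\min\{E_n^{(L)},E_c\}-\min\{E_n,E_c\}\big|\le\varepsilon_L . \tag{19}$$

So no level below $E_c-\varepsilon_L$ is missed and none is spurious.

Suppose that $E_n<E_c$ is a simple eigenvalue with normalized eigenfunction $\Psi_n$. Let it lie at distance at least $\Delta>4\varepsilon_L$ from $E_c$ and from the rest of the spectrum. The corresponding normalized eigenvector $\psi$ of $H^{(L)}$ satisfies $\|(H_{\rm LATT}-E_n)\psi\|\le2\varepsilon_L$. Its component orthogonal to $W^\dagger\Psi_n$ is thus at most $2\varepsilon_L/\Delta$. With a suitable phase,

$$\|W^{(L)}\psi-\Psi_n\|\le C\varepsilon_L/\Delta . \tag{20}$$

A bound of the same form follows for the probability density in $L^1$.

An error $\epsilon/a^2$ is therefore reached on a fixed grid, with $L=O(\ln\epsilon^{-1}\,\ln\ln\epsilon^{-1})$. A scheme of fixed order $p$ instead needs a number of grid points growing like $\epsilon^{-d/p}$.

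Attractive Coulomb centers can also be included. Suppose that a potential $V_-\ge0$ obeys $\int V_-|u|^2\le\alpha\,q[u]+b\|u\|^2$ with $\alpha<1$. With the same $\phi_x$, the operator $H_{\rm CONT}-V_-+b$ satisfies Eq. (5) with $(1-\alpha)E_*$ in place of $E_*$, and Step 2 is unchanged. The theorem then holds for this operator with $(1-\alpha)E_*$ as threshold.

### Comparison with other tight-binding Hamiltonians

Consider the free particle on $\mathbb R^d$, again with $a=1$. A translation invariant scheme with one amplitude per site has orbitals $w(\vec r-x)$ and entries $h(x-y)$, which we assume summable. Its dispersion relation $\mathcal E(k)=\sum_zh(z)e^{-ik\cdot z}$ is continuous and periodic. Our scheme is of this type, with $E_*=\pi^2$.

Apply property (b) to wave packets with momenta in a small ball. Then $W^\dagger$ multiplies the Fourier transform by a function of constant nonzero modulus, so exactness forces $\mathcal E(k)=|k|^2$ for $|k|\le k_c$. This has three consequences.

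**(i) The cutoff.** Periodicity excludes $E_c>\pi^2$. By Eq. (4), our construction allows every $E_c<\pi^2/a^2$ once $a^2B$ is small enough, for any $V\geq0$ and any $\Omega$.

**(ii) The decay.** Condition (10) is necessary; compare Ref. [9] for exponential decay. We use Levinson's theorem [21]: if $\omega$ is nondecreasing, the integral (10) diverges and $\sum_n|c_n|e^{\omega(|n|)}<\infty$, then $\sum_nc_ne^{-ink}$ cannot vanish on an interval unless all $c_n$ vanish.

Suppose that $\sum_z|h(z)|e^{\omega(|z|)}<\infty$ for such an $\omega$, and write $\mathcal E(k,0,\dots,0)=\sum_nc_ne^{-ink}$. For small $\tau$, the third difference of this function with step $\tau$ vanishes near $k=0$. Hence $c_n(e^{-in\tau}-1)^3=0$ for all $n$. Taking $\tau/\pi$ irrational makes the function constant, which is a contradiction.

**(iii) The range.** If $h$ has range $L$ and $k_c<\pi$, then

$$\max_{|k|\le k_c}\big|\mathcal E(k)-|k|^2\big|\ge\frac{4}{(L+1)^2}\Big(\frac{y_c}{4}\Big)^{L+1},\qquad y_c=\sin^2\frac{k_c}2 . \tag{21}$$

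To prove this we use Bernstein's classical argument. The even part of $\mathcal E(k,0,\dots,0)$ is a polynomial of degree at most $L$ in $y=\sin^2(k/2)$, whereas

$$k^2=\sum_{n\ge1}b_ny^n,\qquad b_n=\frac{2\cdot4^n}{n^2\binom{2n}{n}}\ge\frac2{n^2}.$$

Take the divided difference of order $L+1$ at the $L+2$ Chebyshev extremal points of $[0,y_c]$. It annihilates the polynomial and is at least $b_{L+1}$ on the series. The moduli of its coefficients sum to $\frac12(4/y_c)^{L+1}$, which gives Eq. (21).

Thus the exponent in Eq. (11), which holds for all fields, is within a factor of order $\ln L$ of the best possible for the free particle.

## III. Exactly solvable examples

Take first a uniform field $B$ in the plane, with $V=0$ and the symmetric gauge. The magnetic translations

$$(\tau_x\Psi)(\vec r)=e^{iB\,x\wedge\vec r/2}\,\Psi(\vec r-x)$$

commute with $H_{\rm CONT}$ and satisfy $\tau_x\tau_y=e^{iB\,x\wedge y/2}\tau_{x+y}$. Either all cells are sites or none is, and in the latter case there is no spectrum below $E_*$. In the former case choose $\phi_x=\tau_x\phi_0$. Then $w_x=\tau_xw_0$, and

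$$H_{\rm LATT}(x,y)=t_B(x-y)\exp\Big(i\int_y^x\vec A\cdot d\vec l\,\Big), \tag{22}$$

with the integral taken along the straight segment. This is the usual tight-binding form, with field-dependent amplitudes $t_B$. For every flux, rational or not, its spectrum below $E_c$ consists exactly of the Landau levels $(2n+1)B<E_c$, with no broadening.

The nearest-neighbor Hamiltonian, by contrast, is gauge equivalent to the free one when $a^2B=2\pi$. Its spectrum then starts at zero, while the true spectrum starts at $2\pi/a^2$. It therefore obeys no small error bound that is uniform in the field.

Next consider the GaAs dot of Ref. [1], with $m^*=0.067m_0$, a confinement energy of 4 meV and $B=10$ T. Here $\hbar^2/2m^*\simeq569$ meV nm² and $eB/\hbar\simeq0.0152$ nm⁻². By Fock's formula [22], the fifteen lowest levels lie between 9.5 and 21.9 meV. In Ref. [1] they were approximated with 9801 grid points at spacing 2.4 nm.

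Take instead $a=10$ nm, so that $ea^2B/\hbar\simeq1.5$ is not small. Equation (4) allows $E_*=38$ meV, and we choose $E_c=30$ meV. A site must have a point of its cell where $V<E_*$, that is, within 74 nm of the center. All such cells lie in a disk of radius 89 nm, so there are fewer than 250 sites. On these sites $H_{\rm LATT}$ has exactly the fifteen levels, and $W$ returns the exact eigenfunctions, in every gauge.

These numbers follow from the formulas above, and no simulation was performed. The dot illustrates only the cutoff and the number of sites. The locality in Eq. (9) becomes useful for systems much larger than $La$.

## IV. Conclusions

We have constructed a gauge invariant lattice Hamiltonian that reproduces the Schrödinger operator exactly below any cutoff $E_c<\kappa_d/a^2$. This holds for every locally square integrable vector potential, every nonnegative locally integrable scalar potential and every open domain. The hopping can be made to decay at any rate satisfying Eq. (10), and no translation invariant exact scheme does better. At range $La$ the error is at most $Ca^{-2}e^{-cL/\ln L}$, with constants independent of the fields, so the small-flux condition of Ref. [1] is no longer needed.

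Two limitations remain. The hopping amplitudes are not given in closed form: Eq. (8) requires the cell ground states and the low-lying states of boxes of side $O(La)$, and our bounds assume that these are known exactly. We also do not know whether the logarithm in Eq. (11) can be removed for a translation invariant scheme.
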